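\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Generic oscillatory integral operators]{Generic oscillatory integral operators in every dimension and signature: beyond the universal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp universal range of $L^q$ estimates for H\"ormander operators on $\R^n$ with a given signature was found by Hickman and Iliopoulou. We show that, for every $n\ge3$ and every signature, an open dense set of smooth phases satisfies estimates in a strictly larger range. Earlier results of this kind required $n$ odd, and also a phase which is positive-definite or translation-invariant. We further show that generic curved Kakeya sets have dimension greater than $\frac{n+2}{2}$ when $n$ is even.
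\end{abstract}
\maketitle

\section{Introduction}

\subsection{Oscillatory integral operators}
Let $n\ge3$ and $m:=n-1$. Write $z=(x,t)\in\R^m\times\R$ and $\D_\rho:=\B^m_\rho\times\B^1_\rho\times\B^m_\rho$.

\begin{definition}
A real function $\phi(z;y)$ in $C^\infty(\D_1)$ is a \emph{H\"ormander-type phase} if at every point:
\begin{itemize}
\item[H1)] $\partial_x\partial_y\phi$ is invertible, so that $\Xi_\phi:=-(\partial_x\partial_y\phi)^{-1}\partial_t\partial_y\phi$ is defined;
\item[H2)] the matrix $\partial^2_{yy}\langle\partial_z\phi(z;y),(\Xi_\phi(z;y_0),1)\rangle|_{y=y_0}$ is invertible.
\end{itemize}
The \emph{signature} $\sigma$ is the absolute difference between the numbers of positive and negative eigenvalues in H2).
\end{definition}

For an amplitude $a$ and $\lambda\ge1$, put $\phi^\lambda(z;y):=\lambda\phi(z/\lambda;y)$ and
\[
H^\lambda f(z):=\int e^{i\phi^\lambda(z;y)}a(z/\lambda;y)f(y)\,dy .
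\]
As in \cite{BHR}, $\bH_{q\to q}(\phi)$ means that there is $\rho>0$ such that
\[
\|H^\lambda f\|_{L^q(B_R)}\lesssim_{\phi,a,\eps}R^\eps\|f\|_{L^q}
\]
for all $a\in C_c^\infty(\D_\rho)$, $\eps>0$, $1\le R\le\lambda$ and all $R$-balls $B_R$. The level sets of $\partial_y\phi(\,\cdot\,;y)$ are the \emph{curves of direction $y$}. They solve $\dot x=\Xi_\phi(x,t;y)$.

\subsection{Universal estimates}
Define
\[
q_{n,\sigma}:=2+\frac8{2m+\sigma}\quad(n\text{ odd}),\qquad q_{n,\sigma}:=2+\frac8{2m+\sigma+1}\quad(n\text{ even}).
\]
Hickman and Iliopoulou \cite{HI}, extending \cite{Stein,BG,GHI}, proved $\bH_{q\to q}(\phi)$ for $q\ge q_{n,\sigma}$ and every phase of signature $\sigma$. They also gave phases for which this range is sharp. The examples rest on Kakeya compression: curves of all directions fit inside a submanifold of dimension $\lceil\frac{n+1}2\rceil$.

Bourgain \cite{Bou91} discovered this phenomenon, and showed that weak additional hypotheses lead to better estimates when $n=3$ and $\sigma=0$. Chen \emph{et al.}\ \cite{CGGHIW} extended his result to odd $n$. Ballesta-Yag\"ue, Hickman and Roy \cite[Theorem 1.9]{BHR} proved that, for odd $n$ and any $\sigma$, improved Kakeya bounds imply improved oscillatory bounds. They deduced an estimate below $q_{n,\sigma}$ for real analytic, translation-invariant phases obeying a non-compression hypothesis \cite[Corollary 1.11]{BHR}. For generic positive-definite phases, improvements are due to Dai--Gong--Guo--Zhang \cite{DGGZ} when $n=3$ and to Guo--Liu--Xi \cite{GLX} when $n$ is odd. See \cite{Nad,GGNSZ} for related results on curved Kakeya sets.

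All of these oscillatory estimates are in odd dimensions. As observed in \cite{GLX}, when $n$ is even the broad and narrow parts of the Bourgain--Guth argument are both critical, so a better broad estimate is not enough.

\subsection{Main results}
Let $(\gamma(t),t)$ be the curve of direction $0$ through the origin, and put $M_\phi(t):=\partial^2_{yy}\phi(\gamma(t),t;0)$.

\begin{definition}\label{def:type}
Let $\ell\ge1$. The phase $\phi$ has \emph{type at most $\ell$} if, for all real $m\times m$ matrices $P,Q$ with $\ker P\cap\ker Q=\{0\}$, the function $\det(P-M_\phi(t)Q)$ vanishes to order at most $\ell$ at $t=0$.
\end{definition}

This is a variant of the contact order conditions of \cite{Bou91,DGGZ,GLX}.

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $\ell\ge1$ there is $\eta=\eta(n,\ell)>0$ with the following property. If $\phi$ is a H\"ormander-type phase of signature $\sigma$ and type at most $\ell$, then $\bH_{q\to q}(\phi)$ holds for all $q\ge q_{n,\sigma}-\eta$.
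\end{theorem}

\begin{corollary}\label{cor:generic}
For every $n\ge3$ there are $\eta_n>0$ and a $C^\infty$-open and dense set of H\"ormander-type phases $\phi$ for which $\bH_{q\to q}(\phi)$ holds whenever $q\ge q_{n,\sigma}-\eta_n$, where $\sigma$ is the signature of $\phi$.
\end{corollary}

Thus the restrictions to odd dimensions, analytic phases and translation-invariant phases in \cite[Corollary 1.11]{BHR} can all be removed for generic $\phi$. To our knowledge Corollary~\ref{cor:generic} is new for all even $n$, and for odd $n$ when $\sigma<n-1$. The proof has two further consequences.

\begin{corollary}\label{cor:more}
\begin{itemize}
\item[a)] Let $\phi$ have type at most $\ell$ and let $\rho$ be small. A Borel set containing, for each $|y|\le\rho$, the part $|t|\le\rho$ of a curve of direction $y$ through $\B^m_\rho\times\{0\}$ has Hausdorff dimension at least $\lceil\frac{n+1}2\rceil+\kappa$, where $\kappa=\kappa(n,\ell)>0$.
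\item[b)] The conclusion of Corollary~\ref{cor:generic} holds for every H\"ormander-type phase of the form $\langle x,y\rangle+th(y)$.
\end{itemize}
\end{corollary}

For odd $n$, a generic bound as in a) is due to \cite{GLX}. Part b) is of interest for indefinite $h$ in even dimensions; compare \cite{Li}.

The gain $\eta$ is small and we do not determine its optimal value. Finite type is not a necessary condition, as b) shows. The hypothesis of \cite[Corollary 1.11]{BHR} also admits some phases of infinite type.

\subsection{Proof strategy}
Following Wang--Wu \cite{WW} and \cite{BHR}, we combine refined decoupling with a Kakeya estimate. Two additional ingredients are needed in even dimensions.

\begin{enumerate}
\item \emph{A gain in the narrow Kakeya problem.} If the directions at each point fill a plane, then the set of curves contains many line segments in the parameter space $\R^{2m}$. Finite type forces these segments to span $m+1$ dimensions, and multilinear Kakeya in $\R^{2m}$ gives a gain. This argument degenerates when $\lambda/R$ is large, but then the curves are nearly straight and known Kakeya estimates apply. The division according to $\lambda/R$ is taken from \cite[\S7]{BHR}.
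\item \emph{An estimate above the universal exponent.} Our Kakeya bound only applies to nearly full shadings. To compensate, we remove large bushes of wave packets and show that the remainder obeys an $L^p$ bound with a nearly optimal negative power of $R$, for some $p>q_{n,\sigma}$. This uses a broad estimate improved by the method of Guth \cite{Guth}.
\end{enumerate}
The use of Kakeya bounds to improve a critical narrow term goes back to \cite{BG}; see also \cite{Dem}.

\section{Notation and general preliminaries}

\subsubsection*{Exponents}
Put $k:=\lceil\frac{n+1}2\rceil$, $e:=\frac{m-\sigma}2$, $q_*:=q_{n,\sigma}$ and $r:=2+\frac8{m+\sigma}$. Then
\begin{equation}\label{eq:num}
\Big(\frac{q_*}2-1\Big)(m+k-1-e)=2,\qquad \frac{2n}m<q_*<r,\qquad
m-k+2=\begin{cases}k-1&n\text{ even},\\ k&n\text{ odd}.\end{cases}
\end{equation}
Positive constants $c,C,\kappa$, with or without subscripts, depend only on $n$ and $\ell$ when they occur in exponents. Implicit constants may also depend on $\phi$ and on auxiliary small parameters.

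\subsubsection*{Admissible fields}
Given a smooth map $\Xi(z;y)\in\R^m$ and $\xi=(\omega,y)$ in a fixed cube $\cX\subset\R^{2m}$, let $\Gamma_t(\xi)$ solve $\dot x=\Xi(x,t;y)$ with $x(0)=\omega$. The \emph{curve} $\xi$ is $\{(\Gamma_t(\xi),t):|t|\le1\}$ and $y$ is its direction.

\begin{definition}
For $1\le K\le\infty$, the field $\Xi$ is \emph{$K$-admissible} if the following hold on a fixed neighbourhood of the region swept out by these curves.
\begin{itemize}
\item[A1)] All derivatives of $\Xi$ are $O(1)$, and those involving a $z$-derivative are $O(K^{-1})$.
\item[A2)] $|\Xi(z;y)-\Xi(z;y')|\sim|y-y'|$.
\item[A3)] For every $\xi$, every $m$-plane $S\subset\R^{2m}$ and every $u>0$,
\[
\big|\{t:|\det(D\Gamma_t(\xi)|_S)|\le u\}\big|\lesssim Ku^{1/\ell}.
\]
\end{itemize}
It is \emph{admissible} if it is $K$-admissible for some $K$. Estimates for admissible fields are uniform in $K$.
\end{definition}

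The map $\xi\mapsto(\Gamma_t(\xi),y)$ is bi-Lipschitz. With $v:=\Xi(0;\cdot)$, we have
\begin{equation}\label{eq:straight}
\Gamma_t(\omega,y)=\omega+tv(y)+O(K^{-1})\quad\text{in }C^1.
\end{equation}

\begin{lemma}\label{lem:zoom}
If $\phi$ has type at most $\ell$, then a fixed dilation makes $\Xi_\phi$ a $1$-admissible field near the origin. If $\Xi$ is $K$-admissible, then:
\begin{itemize}
\item[i)] $\Xi(z_0+z/K_1;y)$ is $KK_1$-admissible for $K_1\ge1$;
\item[ii)] for $0<\theta\le1$, the field with flow $\theta^{-1}(\Gamma_t(\xi_0+\theta\xi)-\Gamma_t(\xi_0))$ is $K$-admissible.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Xi_\phi$, A1) is clear and A2) follows from H2). Label the curves by $(\partial_y\phi,y)$. Along the central curve, the differential of the position at time $t$ is $(\partial_x\partial_y\phi)^{-1}(d\omega-M_\phi(t)\,dy)$. Every $m$-plane has the form $\{(Pw,Qw):w\in\R^m\}$. By Definition~\ref{def:type} and compactness of the Grassmannian,
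\[
\max_{j\le\ell}|\partial_t^j\det(D\Gamma_t(\xi)|_S)|\gtrsim1
\]
for all $S$ and all small $t,\xi$. Van der Corput's sublevel set lemma gives A3).

In i), the new flow is $K_1(\Gamma_{t_0+t/K_1}\circ\Phi-x_0)$, where $\Phi$ is a change of parameters with $\|(D\Phi)^{-1}\|\lesssim K_1$. The determinant on $S$ is therefore at least a constant times the old determinant on $D\Phi(S)$, and the dilation of time costs a factor $K_1$. In ii), the new field is
\[
\theta^{-1}\big[\Xi(\Gamma_t(\xi_0)+\theta x,t;y_0+\theta y)-\Xi(\Gamma_t(\xi_0),t;y_0)\big]
\]
and the differential of the flow is $D\Gamma_t(\xi_0+\theta\xi)$. In both cases A1) and A2) follow from the mean value theorem.
\end{proof}

We only ever compose a bounded number of these operations.

\section{Analytic preliminaries}\label{sec:anal}

Fix $\phi$ of type at most $\ell$. Expanding the amplitude as a Fourier series in $y$, it suffices to study
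\[
Hf(z):=\int e^{i\phi^\lambda(z;y)}\chi_0(y)f(y)\,dy,\qquad z\in\Omega:=B(0,2\rho\lambda),
\]
where $\chi_0$ is a cutoff to a small ball. All balls below meet $\Omega$.

Fix a small $\eps>0$, and let $R$ be large with $R^{1+\eps}\le\lambda$. We write $X\lessapprox Y$ for $X\lesssim_\eps R^{C\eps}Y$. Errors of size $O(R^{-N})$ for all $N$, relative to the $L^2$ norm of the input, are omitted. We let $L$ be a large integer, depending on $\eps$ and $\phi$ but not on $R$. Set
\[
\theta_j:=R^{-\eps}L^{-j},\qquad 0\le j\le J,
\]
where $J$ is the last index with $\theta_J\ge R^{-1/2+\eps}$.

\subsection{Wave packet decomposition}
Define
\[
S_s(f):=\sup_{y_0}\Big(s^{m/2}\int_{|y-y_0|\le s^{-1/2}}|f|^2\Big)^{1/2}.
\]
For $f$ supported in a fixed ball and $1\le s'\le s$, we have $\|f\|_2\lesssim S_{s'}(f)\lesssim S_s(f)\lesssim\|f\|_\infty$.

Given a ball $B$ of radius $s\in[R^\eps,R]$, we use the standard decomposition $f=\sum_Tf_T$; see \cite[\S3]{BHR} or \cite{GHI}. Each $f_T$ is supported within $O(s^{-1/2})$ of a point $y_T$ of a lattice of spacing $\sim s^{-1/2}$. The tube $T$ is the $s^{1/2}R^{\eps^4}$-neighbourhood of a curve of direction $y_T$. Write $w_T:=\|f_T\|_2^2$, and for a set $\W$ of tubes put $w(\W):=\sum_{T\in\W}w_T$ and $f_\W:=\sum_{T\in\W}f_T$.
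\begin{itemize}
\item[W1)] $\|f_\W\|_2^2\lesssim w(\W)\lesssim\|f\|_2^2$ and $S_s(f_\W)\lesssim S_s(f)$. The tubes of any one direction have total weight $O(s^{-m/2}S_s(f)^2)$.
\item[W2)] If $\chi$ is smooth at scale $s^{-1/2}$ or larger, only the tubes containing $z\in10B$ contribute to $H(\chi f_\W)(z)$. There are $\lessapprox1$ such tubes in each direction.
\item[W3)] $\|Hf\|_{L^2(B_u)}^2\lesssim u\|f\|_2^2$ for any ball $B_u$ of radius $u\ge1$.
\end{itemize}
By Lemma~\ref{lem:zoom}, rescaling $B$ to unit size turns the cores of the tubes into the curves of an admissible field.

\subsection{Parabolic rescaling}\label{sec:resc}
Let $\tau$ be a ball of centre $y_0$ and radius $\theta\sim\theta_j$. A \emph{$\tau$-box of length $s$} is a set
\[
\{z:|t-t_0|\le s,\ |\partial_y\phi^\lambda(z;y_0)-\omega_1|\le\theta s\}.
\]
Fix such a box of length $R$. Use $\omega=\partial_y\phi(z;y_0)$ and $t$ as coordinates. Then
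\[
\tilde\phi(\omega,t;y):=\phi(z;y_0+y)-\phi(z;y_0)=\langle\omega,y\rangle+O(|y|^2).
\]
With $K:=\lambda/R$ and $(\omega_0,t_0')$ the rescaled centre of the box, set
\[
\psi(x,t;y):=K\theta^{-2}\big[\tilde\phi(\omega_0+\theta x/K,\,t_0'+t/K;\,\theta y)-\tilde\phi(\omega_0,t_0';\theta y)\big].
\]
This equals $\langle x,y\rangle+\frac t2\langle My,y\rangle+O(R^{-\eps})$ in every $C^N$, where $M$ is invertible of signature $\sigma$. Its field is admissible by Lemma~\ref{lem:zoom}. A linear change of $x$ and a smooth change of $y$, which preserve admissibility, make $\psi$ \emph{reduced} in the sense of \cite{GHI,HI}.

Let $\tilde H$ be the operator with phase $\psi$ and frequency parameter $\sim R\theta^2$. The box becomes essentially a ball of radius $R\theta^2$, and for $g$ supported in $\tau$,
\begin{equation}\label{eq:resc}
\begin{gathered}
|Hg(z)|=\theta^m|\tilde H\tilde g(\tilde z)|,\qquad dz\sim\theta^{-m-2}d\tilde z,\\
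\|\tilde g\|_2^2\sim\theta^{-m}\|g\|_2^2,\qquad S_{R\theta^2}(\tilde g)\sim S_R(g).
\end{gathered}
\end{equation}
Properties W1)--W3) also hold for $\tilde H$.

\subsection{Broad norms}
Take a smooth partition of unity $(\psi_{\tau'})$ subordinate to caps $\tau'$ of radius $\sim L^{-1}$. Cover $\R^n$ by boundedly overlapping balls $Q$ of radius $\sim L^2$. For a $(k-1)$-dimensional subspace $V$, write $\tau'\in V$ if some curve of $\tilde H$ through the centre of $Q$, with direction in $\tau'$, makes an angle $O(L^{-1})$ with $V$ there. This holds for $O(L^{k-2})$ caps. Define
\[
\mu^p_{f,A}(Q):=\min_{V_1,\dots,V_A}\ \max_{\tau'\notin V_1,\dots,V_A}\int_Q|\tilde H(\psi_{\tau'}f)|^p .
\]
We regard $\mu^p_{f,A}$ as a measure with atoms at the centres of the balls $Q$. It decreases with $A$, and $\mu^p_{f+g,2A}\lesssim\mu^p_{f,A}+\mu^p_{g,A}$.

\begin{theorem}[Hickman--Iliopoulou \cite{HI}]\label{thm:HI}
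There is $A_0=A_0(\eps)$, independent of $L$, such that
\[
\mu^{q_*}_{f,A_0}(\R^n)\lesssim_{\eps,L}R^\eps\|f\|_2^{q_*},
\]
uniformly over reduced phases of signature $\sigma$ and frequency parameters $O(R)$.
\end{theorem}

This is the $k$-broad estimate of \cite{HI}, whose exponent for our value of $k$ is $q_*$.

\subsection{Refined decoupling}
Let $\tau$ have radius $\sim\theta_j$ and let $P$ be a $\tau$-box of length $\sim L^2\theta_j^{-2}$. Let $\varpi_P$ be the usual decaying weight adapted to $P$, truncated to $P^+:=R^{\eps/2}P$. Suppose the $g_{\tau'}$ are supported in boundedly overlapping caps of radius $O(\theta_j/L)$ in $\tau$. For $2\le p\le r$,
\begin{equation}\label{eq:dec}
\Big\|\sum_{\tau'}Hg_{\tau'}\Big\|_{L^p(P)}\le C_\eps L^{e(\frac12-\frac1p)+\eps}\Big(\sum_{\tau'}\|Hg_{\tau'}\|^2_{L^p(\varpi_P)}\Big)^{1/2}.
\end{equation}
Indeed, after rescaling, $P$ is an $L^2$-ball and the part of the phase nonlinear in $z$ is $O(L^4R^{-\eps})$ on $P^+$. Expanding its exponential in a Taylor series multiplies by polynomials in $z$, which do not enlarge Fourier supports. So \eqref{eq:dec} is the Bourgain--Demeter $\ell^2$ decoupling inequality \cite{BD} for hypersurfaces with $e$ principal curvatures of the minority sign.

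We need a weighted form of refined decoupling \cite{GIOW,ILX}, \cite[Theorem 3.4]{BHR}.

\begin{lemma}\label{lem:refined}
Let $\W$ be a set of tubes for an $R$-ball $B$, and put $W:=\sum_{T\in\W}w_T(\chi_{2T}+R^{-10n})$. For $2\le p\le r$,
\[
\int_B|Hf_\W|^p\,W^{1-p/2}\lessapprox R^{1-\frac{m-e}2(\frac p2-1)}w(\W).
\]
\end{lemma}

\begin{proof}
For a lattice $\theta_j$-cube $\tau$, let $g_\tau$ be the sum of the packets in $\W$ with $y_T\in\tau$. Define $W_\tau$ as $W$, using only these tubes, dilated by $2-j/J$ instead of $2$.

Let $P$ be as above. Transversally to any tube with $y_T\in\tau$, the set $P^+$ has extent $O(R^{1/2})$. Hence, summing over the children $\tau'$ of $\tau$,
\[
\inf_PW_\tau\ge\sum_{\tau'}\sup_{P^+}W_{\tau'}.
\]
By \eqref{eq:dec} and H\"older's inequality with the weights $\sup_{P^+}W_{\tau'}$,
\[
\int_P|Hg_\tau|^pW_\tau^{1-p/2}\le L^{e(\frac p2-1)+C\eps}\sum_{\tau'}\int|Hg_{\tau'}|^pW_{\tau'}^{1-p/2}\varpi_P .
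\]
Sum over $P$ and iterate from $j=0$ to $j=J$. The domains of integration stay inside $2B$, and the total loss is $\lessapprox R^{\frac e2(\frac p2-1)}$. At level $J$, W2) gives $|Hg_\tau|\lessapprox R^{-m/4}W_\tau^{1/2}$. Now apply W3).
\end{proof}

\section{Geometric preliminaries}

In this section and the next, $\Xi$ is an admissible field and $\delta$ is small. For a finite measure $\nu$ on a family of curves, let $\|\nu\|$ be its mass. For a set $U$, let $\nu[U]$ be the measure of the curves passing within $O(\delta)$ of $U$; the implied constant is arbitrary but fixed.

\subsection{Two Kakeya inequalities}
For a lattice $\delta$-cube $Q$, define
\[
\mm_j(Q):=\Big(\int|v_1\wedge\dots\wedge v_j|\,d\nu^{\otimes j}\Big)^{1/j}\le\nu[Q].
\]
The integral is over $j$-tuples of curves passing within $O(\delta)$ of $Q$ whose unit tangents $v_i$ there have wedge product at least $\delta^{1/2}$.

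\begin{theorem}[{Multilinear Kakeya; \cite{BCT}, \cite[Theorems 6 and 7]{BG}}]\label{thm:MK}
Let $2\le j\le d$. For unit speed curves of bounded length in $\R^d$, with uniformly bounded derivatives of each order, and for every $\eps>0$,
\[
\sum_Q\mm_j(Q)^{j/(j-1)}\lesssim_\eps\delta^{-\eps}\|\nu\|^{j/(j-1)}.
\]
\end{theorem}

\begin{theorem}[\cite{KT,KZ,HRZ}]\label{thm:lines}
Let $n\ge4$ be even. There is $\kappa_0>0$ with the following property. Let $\mathbb T$ be a family of straight $1\times\delta$ tubes with $\delta$-separated directions, and suppose $|E\cap T|\ge\delta^{\kappa_0}|T|$ for all $T\in\mathbb T$. Then $|E|\gtrsim\delta^{n-k-\kappa_0}\sum_T|T|$.
\end{theorem}

Theorem~\ref{thm:lines} says only that Wolff's exponent $k=\frac{n+2}2$ can be beaten. It follows from the maximal estimates of \cite{KZ} for $n=4$ and of \cite{HRZ} for $n\ge8$. For $n=6$, it follows from the discretised estimate by which Katz and Tao \cite[\S6]{KT} prove the Hausdorff dimension bound $(2-\sqrt2)(n-4)+3$. (Random rotations reduce matters to families containing a fixed proportion of all directions.)

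\subsection{Non-concentration}
The next lemma adapts the argument of Katz--Rogers \cite{KR}; compare \cite{CGGHIW,GLX,BHR}.

\begin{lemma}\label{lem:nonconc}
Let $Z\subset\R^n$ be the zero set of a nonzero polynomial of degree at most $D$, and let $I\subset[-1,1]$ be an interval. Let $Y$ be the set of directions of curves whose part over $I$ lies in $N_\delta Z$. Then $|N_\delta Y|\lesssim(D/|I|)^C\delta^{c_0}$.
\end{lemma}

\begin{proof}
Enlarging $\delta$ by a constant factor, it suffices to bound $|Y|$. Let $c'>0$ be small. Shrink $I$ to have length at most $\delta^{c'}$, and restrict $\xi$ to one of $O(\delta^{-2mc'})$ closed cubes of side $\delta^{c'}$. There $\Gamma$ agrees with a polynomial $\Pi$ of bounded degree up to $O(\delta)$ in $C^1$.

The set of $\xi$ with $(\Pi_t(\xi),t)\in\overline{N_{C\delta}Z}$ for all $t\in I$ is compact and semialgebraic. Let $U\supset Y$ be its projection to $y$. Let $\omega(y)$ be the lexicographically least point of the fibre over $y$, and let $\Sigma$ be the graph of $\omega$. The map $\omega$ is semialgebraic, hence $C^1$ almost everywhere.

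The fibres of $\Pi_t|_\Sigma$, and of the coordinate projections of $\Sigma$, are defined by first order formulae of fixed shape in polynomials of degree $O(D)$. By effective quantifier elimination and the Thom--Milnor bound \cite{BPR}, each fibre has $O(D^C)$ components. In particular it has $O(D^C)$ isolated points. The area formula gives $\mathcal H^m(\Sigma)\lesssim D^C$. Together with Wongkew's bound $|N_\delta Z\cap B(0,1)|\lesssim D^n\delta$ \cite{Won}, it also gives
\begin{equation}\label{eq:area}
\int_I\int_\Sigma|\det(D\Gamma_t|_{T\Sigma})|\,d\mathcal H^m\,dt\lesssim D^C\delta .
\end{equation}
Here replacing $\Pi$ by $\Gamma$ costs $O(\delta)\mathcal H^m(\Sigma)$.

By A3), the left side of \eqref{eq:area} is $\gtrsim|I|^{\ell+1}K^{-\ell}|U|$. By \eqref{eq:straight}, it also equals
\[
\int_U\int_I|\det(D\omega(y)+tDv(y))|\,dt\,dy+O(K^{-1}D^C).
\]
This determinant is a polynomial in $t$ with leading coefficient of size $\sim1$, so the integral is $\gtrsim|I|^{m+1}|U|$. Thus
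\[
|U|\lesssim(D/|I|)^C\min(K^\ell\delta,\ \delta+K^{-1})\lesssim(D/|I|)^C\delta^{1/(\ell+1)}.
\]
Sum over the cubes and choose $c'$ small.
\end{proof}

\subsection{Polynomial partitioning}
We isolate the partitioning step of \cite{Guth}, which will be used twice.

\begin{lemma}\label{lem:part}
Let $\eps>0$, $D\ge\delta^{-\eps^2}$ and $\Lambda\ge1$. Let $\mu$ be a finite sum of point masses in a fixed ball of $\R^n$, and let $\nu$ be a finite measure on $\cX$. One of the following holds.
\begin{itemize}
\item[a)] There are sets $O$ of diameter at most $1/D$ with
\[
\|\mu\|\lesssim\sum_O\mu(O),\qquad\sum_O\nu[O]\lesssim D^{1+\eps}\|\nu\|,\qquad\nu[O]\lesssim D^{\eps-m}\|\nu\|.
\]
\item[b)] There are a set $X$ with $\mu(X)\ge\|\mu\|/2$ and a set $Y$ of directions with $|N_\delta Y|\lesssim(D\Lambda)^C\delta^{c_0}$ such that the following holds. For a curve with direction outside $Y$, the times at which it is within $O(\delta)$ of $X$ are covered by $O(D^C)$ intervals of length $1/\Lambda$.
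\end{itemize}
\end{lemma}

\begin{proof}
By the Guth--Katz theorem \cite{GK}, there is a hypersurface $Z$ of degree $O(D)$ whose complement has $O(D^n)$ components, each of mass $O(D^{-n}\|\mu\|)$. Adding $O(D)$ hyperplanes, we may assume the components have diameter at most $1/D$ within the ball. On each time interval of length $D^{-\eps}$, every curve is within $\delta$ of a polynomial arc of degree $O_\eps(1)$. Let $X:=N_{C'\delta}Z$ with $C'$ large.

Suppose $\mu(X)<\|\mu\|/2$, and let the $O$ be the components with $X$ removed. If a curve passes near $O$, one of its arcs enters the corresponding component. Each arc enters $O(D)$ components, so $\sum_O\nu[O]\lesssim D^{1+\eps}\|\nu\|$. For large $C''$, the sets with $\nu[O]>C''D^{\eps-m}\|\nu\|$ number $O(D^n/C'')$ and so carry at most $\|\mu\|/4$. Discarding them gives a).

Otherwise, note that the times at which the arcs of a given curve are within $O(\delta)$ of $Z$ form $O(D^C)$ intervals. Put the direction of the curve in $Y$ if one of these has length at least $1/\Lambda$. Lemma~\ref{lem:nonconc}, applied to $O(\Lambda)$ intervals of length $1/(2\Lambda)$, gives b).
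\end{proof}

\section{The Kakeya estimate}

A finite sum of point masses $\nu$ on $\cX$ is \emph{$\delta$-spread} if the curves with directions in any $\delta$-ball have measure $O(\delta^m)$.

\begin{theorem}\label{thm:kak}
There is $\kappa>0$ such that, for every admissible field and every $\delta$-spread $\nu$,
\[
\sum_{Q:\ \nu[Q]\ge\delta^{k-1+\kappa}}\nu[Q]\lesssim\delta^{\kappa-1}\|\nu\|,
\]
where $Q$ ranges over lattice $\delta$-cubes.
\end{theorem}

\subsection{A multilinear estimate}

\begin{lemma}\label{lem:kbroad}
There is $c_1>0$ such that, for $\delta$-spread $\nu$,
\[
\sum_{Q:\ \mm_k(Q)\ge\delta^{k-1+c_1}}\mm_k(Q)\lesssim\delta^{c_1-1}\|\nu\|.
\]
\end{lemma}

\begin{proof}
Choose $c_1\ll c_2\ll c_3\ll c_0$. Let $\mu$ give mass $\mm_k(Q)$ to the centre of each cube in the sum. By Theorem~\ref{thm:MK}, for any set $U$,
\[
\mu(U)\lesssim\delta^{-1-2c_1}\nu[U]^{k/(k-1)}.
\]
This suffices if $\|\nu\|\le\delta^{c_0/4}$. Otherwise apply Lemma~\ref{lem:part} with $D=\delta^{-c_2}$, $\Lambda=\delta^{-c_3}$ and $\eps$ small. In case a), since $m/(k-1)\ge3/2$,
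\[
\|\mu\|\lesssim\delta^{-1-2c_1}D^{1+\eps-(m-\eps)/(k-1)}\|\nu\|\lesssim\delta^{-1-2c_1}D^{-1/4}\|\nu\|.
\]
In case b), use $\mm_k(Q)\le\nu[Q]$ and count the cubes near each curve. This gives
\[
\|\mu\|\lesssim\delta^{-1}\big(D^C\Lambda^{-1}\|\nu\|+|N_\delta Y|\big),
\]
where $|N_\delta Y|\lesssim\delta^{c_0/2}\le\delta^{c_0/4}\|\nu\|$.
\end{proof}

\subsection{Broad/narrow decomposition}
The symbols $L,J,\theta_j,\eps$ have a new meaning for the rest of this section. Let $\zeta>0$ be small. Choose $J$ large depending on $\zeta$, and then $\eps$ small depending on $\zeta$ and $J$. Let $L\sim\delta^{-(1-\zeta)/J}$ be an integer, and put $\theta_j:=L^{-j}$ and $\delta_j:=\delta/\theta_j$. Thus $\delta_J\sim\delta^\zeta$, and $L^C$ is a tiny power of $\delta^{-\zeta}$.

Choose $(\xi,t)$ at random according to the normalisation of $\nu\otimes dt$. An event is \emph{rare} if it has probability $O(\delta^{c})$, for some $c>0$ depending only on $n,\ell,\zeta,J,\eps$. Let $F$ be the set of $\xi'$ such that $\Gamma_t(\xi')$ and $\Gamma_t(\xi)$ lie in the same lattice $\delta$-cube. We shall show that, off a rare event,
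\begin{equation}\label{eq:goal}
\nu(F)\le\delta^{k-1+c}.
\end{equation}
This implies Theorem~\ref{thm:kak}. Indeed, for each $t$ in an interval of length $\sim\delta$, the curves counted by $\nu[Q]$ lie in $O(1)$ of the sets $F$. Conversely, each $F$ arises from $O(1)$ cubes.

We repeatedly use the following observation:
\begin{equation}\label{eq:parts}
\parbox{0.8\textwidth}{if a set is divided into $O(N)$ parts, those with less than a fraction $N^{-1}L^{-\eps}$ of its mass carry a fraction $O(L^{-\eps})$ in total.}
\end{equation}

Let $\Delta_j$ be the lattice $\theta_j$-cube containing $\xi$, and put $F_j:=F\cap\Delta_j$. The \emph{children} of $F_j$ are its intersections with lattice $\theta_{j+1}$-cubes. A child is \emph{significant} if it has mass at least $L^{-2m-1}\nu(F_j)$. Call $F_j$ \emph{narrow} if the directions in its significant children lie within $C_1\theta_{j+1}$ of an affine $(k-2)$-plane in $\R^m$, where $C_1$ is large. Otherwise call it \emph{broad}.

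A narrow $F_j$ has $O(L^{k-2})$ significant children, since $\xi\mapsto(\Gamma_t(\xi),y)$ is bi-Lipschitz. So by \eqref{eq:parts}, off a rare event, $F_{j+1}$ is significant for $1\le j<J$ and
\begin{equation}\label{eq:narrow}
\nu(F)\le L^{2m+1}\nu(F_1),\qquad\nu(F_j)\le L^{k-2+\eps}\nu(F_{j+1})\quad\text{if $F_j$ is narrow}.
\end{equation}

Now rescale $\Delta_j$ as in Lemma~\ref{lem:zoom} ii). The measure $\nu_j:=\theta_j^{-m}\nu|_{\Delta_j}$ becomes $\delta_j$-spread, and the field is affine in $y$ up to $O(\theta_j)=O(L^{-1})$.

Suppose $F_j$ is broad. Choose $k$ directions from its significant children, each as far as possible from the affine span of the previous ones. They form a simplex of width $\gtrsim C_1/L$ within its span. So any $k$ curves from the corresponding children have tangents with wedge product $\gtrsim L^{-(k-1)}$. Hence $\mm_k(Q)\gtrsim L^{-2m-2}\nu_j(F_j)$ for a $\delta_j$-cube $Q$ near which these curves pass at time $t$. By Lemma~\ref{lem:kbroad}, the event
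\[
F_j\text{ is broad and }\ \nu_j(F_j)\ge L^{2m+3}\delta_j^{k-1+c_1}
\]
has probability $O(L^C\delta_j^{c_1})$, so it is rare.

If $j\in[1,J)$ is the first index with $F_j$ broad, then off a rare event \eqref{eq:narrow} and \eqref{eq:num} give
\[
\nu(F)\le L^C\theta_j^{m-k+2-\eps}\delta_j^{k-1+c_1}\lesssim L^C\delta^{k-1+\zeta c_1-\eps}.
\]
This is \eqref{eq:goal}. It remains to treat the case where $F_1,\dots,F_{J-1}$ are all narrow. Then
\begin{equation}\label{eq:allnarrow}
\nu(F)\le L^C\theta_J^{m-k+2-\eps}\,\nu_J(F_J).
\end{equation}
For odd $n$ we have $m-k+2=k$ and $\nu_J(F_J)\lesssim1$, so \eqref{eq:goal} follows once $\zeta$ is small. From now on $n$ is even.

\subsection{Nearly straight curves: $K\ge\delta^{-\zeta}$}\label{sec:bigK}
After rescaling $\Delta_J$, every curve is within $O(\delta_J)$ of a line, by \eqref{eq:straight}. Call $F_J$ \emph{heavy} if $\nu_J(F_J)\ge\delta_J^{k-1+\kappa_0/2}$. Let $E\subset\R^n$ be the set whose slice at time $t$ is the $O(\delta_J)$-neighbourhood of the positions of the heavy sets. Then $|E|\lesssim\delta_J^{n-k-\kappa_0/2}\|\nu_J\|$.

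Consider the curves which lie in heavy sets for a set of times of measure at least $C\delta_J^{\kappa_0}$. Apply Theorem~\ref{thm:lines} to a maximal direction-separated subfamily. Since $\nu_J$ is $\delta_J$-spread, these curves have measure $O(\delta_J^{\kappa_0/2}\|\nu_J\|)$. So it is rare for $F_J$ to be heavy, and \eqref{eq:allnarrow} gives \eqref{eq:goal}.

\subsection{Genuinely curved families: $K\le L^\eps$}\label{sec:smallK}

\begin{lemma}\label{lem:dual}
Let $1\le j<J$ and $K\le L^\eps$. Off a rare event, if $F_j$ is narrow then
\[
\nu(F_j)\le L^{k-3+C\eps}\Big(\frac{\nu(\Delta_j)}{\nu(\Delta_{j+1})}\Big)^{1/(m+1)}\nu(F_{j+1}).
\]
\end{lemma}

\begin{proof}
Fix $\Delta=\Delta_j$ and rescale it to the unit cube of $\R^{2m}$. Let $V_t$ be the kernel of $D\Gamma_t$ at its centre; this $m$-plane is a graph over $y$. Each $F_j$ lies within $O(L^{-1})$ of a translate of $V_t$.

If $F_j$ is narrow, its significant children therefore lie within $O(L^{-1})$ of a $(k-2)$-plane parallel to $V_t$. As $k\ge3$, they can be divided into $O(L^{k-3})$ groups $G$, each within $O(L^{-1})$ of a line $l_G$ with direction in $V_t$. By \eqref{eq:parts}, off a rare event the group containing $\xi$ satisfies $\nu(F_j)\le L^{k-3+\eps}\nu(G)$.

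For an $L^{-1}$-cube $\Delta'\subset\Delta$, put
\[
b(\Delta'):=L^{C_2\eps}\big(\nu(\Delta)/\nu(\Delta')\big)^{1/(m+1)}.
\]
We must show that the event $\nu(G)>b(\Delta_{j+1})\nu(F_{j+1})$ is rare when $C_2$ is large. Let $\mathcal T(\Delta')$ be the set of times at which this event holds on a fraction at least $L^{-\eps}$ of $\nu|_{\Delta'}$. Call $\Delta'$ \emph{bad} if $|\mathcal T(\Delta')|\ge L^{-\eps}$. The other cubes contribute probability $O(L^{-\eps})$, so it suffices to bound the mass of the bad cubes.

Give each line $l_G$ the weight $\nu(G)\,dt$. This defines a measure on lines in $\R^{2m}$ of mass $O(\nu(\Delta))$. Let $\Delta'$ be bad and $t\in\mathcal T(\Delta')$. Distinct sets $F_{j+1}\subset\Delta'$ belong to distinct groups. So the lines from time $t$ which pass near $\Delta'$ have weight at least $b(\Delta')L^{-\eps}\nu(\Delta')$.

Let $S$ be an $m$-plane. If a unit vector of $V_t$ is within $u$ of $S$, then $|\det(D\Gamma_t|_S)|\lesssim u$. By A3), with $u=L^{-3\ell\eps}$, this fails for at least half of the times in $\mathcal T(\Delta')$. We may therefore choose $m+1$ lines near $\Delta'$ in succession. Each makes an angle at least $u$ with the span of its predecessors, and is drawn from a set of weight $\gtrsim b(\Delta')L^{-2\eps}\nu(\Delta')$. Hence
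\[
\mm_{m+1}(\Delta')\gtrsim L^{-C\eps}b(\Delta')\nu(\Delta'),
\]
with $C$ independent of $C_2$. Theorem~\ref{thm:MK} in $\R^{2m}$, at scale $L^{-1}$, gives
\[
L^{(C_2-C)\eps}\,\nu(\Delta)^{1/m}\sum_{\Delta'\text{ bad}}\nu(\Delta')\lesssim L^\eps\nu(\Delta)^{1+1/m}.
\]
Take $C_2=C+2$.
\end{proof}

Multiply these inequalities over $j$, and use $\nu(\Delta_1)\lesssim1$ and $\nu(F_J)\le\nu(\Delta_J)\lesssim\theta_J^m$. Since $m=2k-3$, we obtain
\[
\nu(F)\lesssim L^C\theta_J^{3-k-C\eps}\nu(\Delta_J)^{m/(m+1)}\lesssim L^C\theta_J^{k-1+\frac1{m+1}-C\eps}.
\]
This gives \eqref{eq:goal} when $\zeta=\zeta_1$ is a small enough dimensional constant.

With this choice, \S\ref{sec:smallK} covers $K\le\delta^{-\zeta_2}$ for some $\zeta_2=\zeta_2(n,\ell)>0$. For larger $K$, run the decomposition with $\zeta=\zeta_2$ and use \S\ref{sec:bigK}. This proves Theorem~\ref{thm:kak}.\qed

\section{Proof of Theorem~\ref{thm:main}: setting up the argument}

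We return to the notation of \S\ref{sec:anal}.

\subsection{Induction-on-scale}
We shall find $q<q_*$, depending only on $n,\sigma,\ell$, such that
\begin{equation}\label{eq:ind}
\int_{B\cap\Omega}|Hf|^q\lessapprox\|f\|_2^2\,S_R(f)^{q-2}
\end{equation}
for all small $\eps$ and all $R$-balls $B$ with $R^{1+\eps}\le\lambda$.

This proves the theorem. The restriction on $R$ is removed by covering with $R^{O(\eps)}$ smaller balls. If $|f|$ is essentially constant on its support, the right side of \eqref{eq:ind} is $O(\|f\|_q^q)$. A decomposition into $O(\log R)$ level sets, with the extreme values estimated trivially, gives $\bH_{q\to q}(\phi)$. Larger exponents follow by interpolation with $L^\infty$.

Let $\mathcal C(R)$ be the best constant in \eqref{eq:ind}. Normalise $S_R(f)=1$ and decompose $f$ into wave packets for $B$. Cover $B$ by boundedly overlapping balls $B'$ of radius $R^{1-\eps}$. With $\kappa$ from Theorem~\ref{thm:kak}, put
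\[
\zeta:=\kappa/4,\qquad\theta_*:=R^{-(1-\zeta)/2},\qquad h:=R^{-\zeta m/8}.
\]

\subsection{Two-ends reduction}
We combine Bourgain's bush argument \cite{Bou91a} with Wolff's induction-on-scale \cite{Wolff}.

\begin{lemma}\label{lem:bush}
There is a relation $T\sim B'$, with each tube related to $O(1)$ balls, such that the following holds. For every $B'$, every $z\in2B'$ and every ball $\tau$ of radius $\theta\ge\theta_*$,
\[
\sum_{T\not\sim B',\ z\in T,\ y_T\in\tau}\|f_T\|_1\lessapprox h\theta^m .
\]
\end{lemma}

\begin{proof}
It suffices to treat lattice $\theta_*$-cubes $\tau$, one at a time. Such a cube contains $\sim N:=R^{\zeta m/2}$ directions. By W1), its tubes have total weight $O(\theta_*^m)$ and each has weight $O(\theta_*^m/N)$.

As long as there is a point of $10B$ through which the remaining tubes have weight at least $\theta_*^mN^{-1/2}$, remove those tubes and call them a bush centred at that point. This produces $O(N^{1/2})$ bushes. Declare $T\sim B'$ if $T$ belongs to a bush centred in $3B'$.

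By \eqref{eq:straight} and A2), two points at distance at least $R^{1-\eps}$ lie on $\lessapprox1$ common tubes. So each bush centred outside $3B'$ has $\lessapprox1$ tubes through $z$. The unrelated tubes through $z$ therefore have weight $\lessapprox\theta_*^mN^{-1/2}$. There are $\lessapprox N$ of them, and $\|f_T\|_1\lesssim R^{-m/4}w_T^{1/2}$. The Cauchy--Schwarz inequality gives the bound $\theta_*^mN^{-1/4}=h\theta_*^m$.
\end{proof}

Write $f=f_{B'}+g_{B'}$, where $f_{B'}$ is the sum of the packets related to $B'$.

\begin{proposition}\label{prop:key}
There is $c_4>0$ such that $\int_{B'}|Hg_{B'}|^{q_*}\lessapprox R^{-c_4}\|f\|_2^2$.
\end{proposition}

Assume this for now, and define $q$ by $q_*-q=c_4(q-2)$. Interpolating with W3) gives $\int_{B'}|Hg_{B'}|^q\lessapprox\|f\|_2^2$, and there are $\lessapprox1$ balls $B'$. On the other hand, $\sum_{B'}\|f_{B'}\|_2^2\lesssim\|f\|_2^2$ and $S_{R^{1-\eps}}(f_{B'})\lesssim1$. Therefore
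\[
\mathcal C(R)\lesssim_\eps\mathcal C(R^{1-\eps})+R^{C\eps}.
\]
Iterating $O_\eps(\log\log R)$ times proves \eqref{eq:ind}.

\section{Proof of Theorem~\ref{thm:main}: key estimates}

\subsection{An improved broad estimate}

\begin{lemma}\label{lem:broad}
There is $q_1<q_*$, depending only on $n,\sigma,\ell$, and there is $A=A(\eps)$, independent of $L$, such that the operators of \S\ref{sec:resc} satisfy
\[
\mu^{q_1}_{f,A}(\R^n)\lessapprox\|f\|_2^2\,S_{R\theta^2}(f)^{q_1-2}.
\]
\end{lemma}

\begin{proof}
Put $u:=n/m$. By \eqref{eq:num}, we can choose $q_1\in(2u,q_*)$ with
\begin{equation}\label{eq:q1}
n(1-q_1/q_*)\le c_0(q_1-2u)/4 .
\end{equation}
Let $\mathcal B(s,A)$ be the best constant in
\[
\mu^{q_1}_{f,A}(B_s)\le\mathcal B(s,A)\,\|f\|_2^{2u}S_s(f)^{q_1-2u}
\]
over balls $B_s$ of radius $s$. Since $\|f\|_2\lesssim S_s(f)$, it suffices to show $\mathcal B(s,A)\lessapprox1$ for $s\lesssim R\theta^2$. This is trivial for $s\le R^{10\eps}$.

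For larger $s$, decompose $f$ into wave packets for $B_s$ and rescale $B_s$ to unit size. Let $A\ge A_0$. Apply Lemma~\ref{lem:part} to $\mu=\mu^{q_1}_{f,2A}|_{B_s}$ and the measure $\nu$ giving weight $w_T$ to the core of $T$, with
\[
\delta=s^{-1/2}R^{\eps^4},\qquad D=R^{\eps^2},\qquad\Lambda=R^\eps.
\]

In case a), let $f_O$ be the sum of the packets passing near $O$. By W2), it determines $\mu$ on $O$. Since $m(u-1)=1$,
\[
\sum_O\|f_O\|_2^{2u}\lesssim D^{1+\eps}D^{(\eps-m)(u-1)}\|f\|_2^{2u}\le D^{2\eps}\|f\|_2^{2u}.
\]
This case contributes $O(D^{2\eps})\mathcal B(s/D,2A)$.

In case b), write $f=f'+f''$, where $f'$ consists of the packets with $y_T\in Y$. By W1), $\|f'\|_2^2\lessapprox s^{-c_0/2}S_s(f)^2$. H\"older's inequality, Theorem~\ref{thm:HI} and \eqref{eq:q1} give
\[
\mu^{q_1}_{f',A}(B_s)\lessapprox s^{n(1-q_1/q_*)}\|f'\|_2^{q_1}\lessapprox\|f\|_2^{2u}S_s(f)^{q_1-2u}.
\]
For $f''$, cover $B_s$ by balls of radius $s/\Lambda$. Each tube of $f''$ passes near $X$ in only $O(D^C)$ of these balls. So $\mu^{q_1}_{f'',A}(X)$ contributes $O(D^C)\mathcal B(s/\Lambda,A)$.

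Altogether,
\[
\mathcal B(s,2A)\lesssim D^{2\eps}\mathcal B(s/D,2A)+D^C\mathcal B(s/\Lambda,A)+R^{C\eps}.
\]
Each branch of the iteration has at most $\eps^{-2}$ steps, of which at most $\eps^{-1}$ are of the second kind. Taking $A=2^{\lceil1/\eps\rceil+1}A_0$ gives $\mathcal B(s,A)\lessapprox1$.
\end{proof}

\subsection{An estimate above the universal exponent}
Fix $B'$ and write $g:=g_{B'}$. Choose $p\in(q_*,r]$ so close to $q_*$ that
\begin{equation}\label{eq:gamma}
\gamma:=\frac{p-q_*}{q_*-2}\le\frac{\zeta m(q_*-q_1)}8 .
\end{equation}

\begin{lemma}\label{lem:above}
We have $\int_{B'}|Hg|^p\lessapprox R^{-(1-\zeta)\gamma}\|f\|_2^2$.
\end{lemma}

\begin{proof}
Put $U_0:=B'$, and let $U_{j+1}$ be the $R^\eps\theta_j^{-2}$-neighbourhood of $U_j$. All these sets lie in $2B'$.

A \emph{cutoff of level $j$} is a product $\chi=\psi_0\cdots\psi_j$, where $0\le\psi_i\le1$ is a bump function adapted to a ball of radius $\theta_i$. Since the scales are geometric, $\chi$ is smooth at scale $\theta_j$, uniformly in $j$. Let $\W$ be any set of tubes unrelated to $B'$ whose packets meet $\operatorname{supp}\chi$. By W1), W2) and Lemma~\ref{lem:bush}, on $2B'$ we have
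\begin{equation}\label{eq:sup}
|H(\chi f_\W)|\lessapprox h_j\theta_j^m,\qquad h_j:=\begin{cases}h&\theta_j\ge\theta_*,\\1&\theta_j<\theta_*.\end{cases}
\end{equation}
The same bound holds if $\chi$ is multiplied by a bump function at scale $\theta_{j+1}$.

Let $I_j$ be the best constant such that, for all such $\chi$ and $\W$,
\[
\int_{U_j}|H(\chi f_\W)|^p\le I_j\,\theta_j^{mp-2m-2}\,w(\W).
\]
By \eqref{eq:sup} and W3), $I_J\lessapprox R\theta_J^2\lessapprox1$.

Let $j<J$, and let $\tau$ be the $\theta_j$-ball supporting $\chi$. Cover $U_j$ by boundedly overlapping $\tau$-boxes of length $R$. Each tube of $\W$ meets $O(1)$ of them, so we may work on one box and retain only the tubes meeting it. Rescale, and let $G$ be the rescaled version of $\chi f_\W$.

On each ball $Q$, separate the caps lying in the $A$ minimising subspaces from the others. Apply \eqref{eq:dec} and H\"older's inequality to the $O(L^{k-2})$ caps in each subspace. If $L$ is large in terms of $A$ and $\eps$, this gives
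\[
\int_Q|\tilde HG|^p\le L^C\mu^p_{G,A}(Q)+L^{(k-2+e)(\frac p2-1)+C\eps}\sum_{\tau'}\int|\tilde H(\psi_{\tau'}G)|^p\varpi_Q .
\]
Sum over the balls $Q$ meeting the image of $U_j$.

By \eqref{eq:sup}, $\mu^p_{G,A}(Q)\lessapprox h_j^{p-q_1}\mu^{q_1}_{G,A}(Q)$. Lemma~\ref{lem:broad} and \eqref{eq:resc} then show that the first terms contribute $\lessapprox h_j^{p-q_1}$ to $I_j$.

In the second terms, undoing the rescaling gives integrals over $U_{j+1}$ with cutoffs of level $j+1$. Each packet meets $O(1)$ of these cutoffs. Since $k-2\le m-k+1$, the identity in \eqref{eq:num} gives
\[
(k-2+e)\Big(\frac p2-1\Big)-(mp-2m-2)\le2-(m+k-1-e)\Big(\frac p2-1\Big)=-2\gamma .
\]
Therefore
\[
I_j\le C_\eps R^{C\eps}h_j^{p-q_1}+L^{-2\gamma+C\eps}I_{j+1}.
\]
Iterating, we obtain
\[
I_0\lessapprox\sum_{j\le J}\theta_j^{2\gamma}h_j^{p-q_1}\lessapprox h^{q_*-q_1}+\theta_*^{2\gamma}.
\]
By \eqref{eq:gamma}, this is $O(R^{-(1-\zeta)\gamma})$. Finally, sum over a partition of unity consisting of $\lessapprox1$ cutoffs of level $0$.
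\end{proof}

\subsection{Interpolation and concluding the proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\delta:=R^{-1/2+\eps^4}$ and rescale $B$ to unit size. Let $\nu$ give weight $w_T$ to the core of each tube of $g$. By W1), $\nu$ is $\delta$-spread and $\|\nu\|\lesssim\|f\|_2^2$. Let $E$ be the union of the cubes with $\nu[Q]\ge\delta^{k-1+\kappa}$, scaled back to side length $\sim\delta R$.

Outside $E$, the function $W$ of Lemma~\ref{lem:refined} is $\lessapprox R^{-(k-1+\kappa)/2}$. By that lemma and \eqref{eq:num},
\[
\int_{B'\setminus E}|Hg|^{q_*}\lessapprox R^{1-\frac12(m-e+k-1+\kappa)(\frac{q_*}2-1)}\|f\|_2^2=R^{-\kappa(q_*-2)/4}\|f\|_2^2 .
\]

On $E$, apply W2) and W3) to each cube and then Theorem~\ref{thm:kak}:
\[
\int_{B'\cap E}|Hg|^2\lesssim\delta R\sum_{Q\subset E}\nu[Q]\lessapprox R^{1-\kappa/2}\|f\|_2^2 .
\]
Interpolating this with Lemma~\ref{lem:above} yields
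\[
\int_{B'\cap E}|Hg|^{q_*}\lessapprox R^{(1-\frac\kappa2)\frac{p-q_*}{p-2}-(1-\zeta)\gamma\frac{q_*-2}{p-2}}\|f\|_2^2=R^{-\frac\kappa4\cdot\frac{p-q_*}{p-2}}\|f\|_2^2 .
\]
Both exponents are negative and independent of $\eps$. This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Type at most $\ell$ is an open condition, by compactness of the Grassmannian. We show that it is dense for $\ell=(m+1)^N$, where $N=m(m+1)/2$.

First, for $P,Q$ as in Definition~\ref{def:type}, the polynomial $\det(P-MQ)$ in the entries of a symmetric matrix $M$ is not identically zero. To see this, let $d$ be the rank of $Q$. Choose a $d$-plane $U$ complementary to $P(\ker Q)$, with $U^\perp$ complementary to the range of $Q$. If $M$ is the orthogonal projection onto $U$, then $MQ$ has kernel $\ker Q$ and range $U$. So the coefficient of $s^d$ in $\det(P-sMQ)$ is nonzero.

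Next, given the $\ell$-jet of a curve $M(t)$ of symmetric matrices, consider the linear map
\[
F\mapsto F(M(t))\bmod t^{\ell+1}
\]
on polynomials $F$ of degree at most $m$. It is injective when the $N$ independent entries of $M(t)$ are $t^{(m+1)^i}$, $0\le i<N$, since distinct monomials go to distinct powers of $t$. Injectivity is a Zariski open condition, so it holds for a dense set of $\ell$-jets. If it holds for $M_\phi$, then $\phi$ has type at most $\ell$.

Finally, adding $\frac12\langle M_1(t)y,y\rangle$ to $\phi$ leaves the central curve unchanged and adds $M_1$ to $M_\phi$. So an arbitrarily small perturbation of $\phi$ has type at most $\ell$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
a) Take a cover of the set by small dyadic cubes. The standard pigeonholing gives a scale $\delta$ and $\gtrsim\delta^{-m}|\log\delta|^{-2}$ curves with $\delta$-separated directions, each meeting $\gtrsim\delta^{-1}|\log\delta|^{-2}$ of the $\delta$-cubes in the cover. Give each curve weight $\delta^m$. Then the sum of $\nu[Q]$ over these cubes is $\gtrsim\delta^{-1}|\log\delta|^{-4}$. By Theorem~\ref{thm:kak}, at least half of the sum comes from cubes with $\nu[Q]<\delta^{k-1+\kappa}$. So the cover contains $\gtrsim\delta^{-k-\kappa}|\log\delta|^{-4}$ cubes of side $\delta$.

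b) The type hypothesis was used only to obtain admissibility. For $\phi=\langle x,y\rangle+th(y)$, the field of $\phi$ and those of its rescalings do not depend on $z$. They are therefore $\infty$-admissible, with A3) vacuous, and the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
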